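# A short proof of the Xie–Yu–Zeidler theorem on the range of the relative higher index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie, Yu and Zeidler showed that, in a range of degrees, classes in the equivariant KO-homology of a discrete group are rationally represented by spin manifolds on which the action is free outside a region of positive scalar curvature. We give a short proof of their theorem in full. Its hard step, a realization theorem for finite cyclic groups, is replaced by an elementary index computation on the curve $y^m=x^{2m}+1$ and one Möbius inversion.

## 1. Introduction

### The theorem

Let $\Gamma$ be a discrete group, and let $E\Gamma\subset\underline E\Gamma$ be its universal spaces for free and for proper actions. We abbreviate "positive scalar curvature" to psc. An action on a spin manifold always includes a lift to the spin structure, and it need not be effective.

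The group $R\Omega_n^\Gamma=R\Omega_n^{\mathrm{spin},\Gamma}(\underline E\Gamma,E\Gamma)$ of [XYZ] is the bordism group of *cycles* consisting of:

- a proper cocompact spin $\Gamma$-manifold $W^n$ without boundary, cut along an invariant hypersurface into invariant pieces $W_-$ and $W_+$;
- an invariant psc metric on $W_+$ that is a product near the boundary;
- an equivariant map $(W,W_-)\to(\underline E\Gamma,E\Gamma)$.

By the universal properties, such a map exists whenever $\Gamma$ acts freely on $W_-$. Sending a cycle to the class $[W]$ of its Dirac operator defines a homomorphism
$$\beta\colon R\Omega_n^\Gamma\longrightarrow KO_n^\Gamma(\underline E\Gamma),$$
written $\beta\circ\omega$ in [XYZ].

Let $F\Gamma$ be the space of finitely supported complex functions on the set of finite order elements of $\Gamma$. It has the basis $\{\delta_\gamma\}$, and $\Gamma$ acts on it by conjugation. For $q\in\{0,1\}$, let $F^q\Gamma$ be the direct summand defined by $f(\gamma^{-1})=(-1)^qf(\gamma)$. The delocalized Pontryagin character $\operatorname{ph}_\Gamma$ is complexification followed by Matthey's Chern character $\operatorname{ch}_\Gamma$ [Ma]. By [BZ, Proposition 2.2] it is an isomorphism
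$$\operatorname{ph}_\Gamma\colon KO_n^\Gamma(\underline E\Gamma)\otimes\mathbb C\xrightarrow{\ \cong\ }\bigoplus_{q\in\{0,1\}}\ \bigoplus_{j\equiv n-2q\ (\mathrm{mod}\ 4)}H_j(\Gamma;F^q\Gamma).$$

**Theorem** (Xie–Yu–Zeidler [XYZ, Theorems 1.1 and 3.8]). *Let $n=4k+p$ with $k\ge1$ and $p\in\{0,1,2,3\}$. Under the identification $\operatorname{ph}_\Gamma$, the image of $\beta\otimes\mathbb C$ contains*
$$\bigoplus_{l<k}\Big(H_{4l+p}(\Gamma;F^0\Gamma)\oplus H_{4l+p-2}(\Gamma;F^1\Gamma)\Big).$$
*Consequently, the image of this subspace under the Baum–Connes assembly map lies in the image of*
$$\operatorname{Ind}_\Gamma\colon R\Omega_n^\Gamma\otimes\mathbb C\to KO_n(C_r^*\Gamma)\otimes\mathbb C.$$

The second assertion follows from the first, because $\operatorname{Ind}_\Gamma$ is by definition $\beta$ followed by assembly. In [XYZ] the theorem is used to bound from below the ranges of the relative higher index and the higher rho-invariant, and the ranks of Stolz's concordance and psc bordism groups.

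### Previous work

Botvinnik and Gilkey [BG] obtained such bounds for finite groups and $n\ge6$, using eta invariants. Weinberger and Yu [WY] used cyclic group actions on spin manifolds to treat infinite groups with torsion; see [XYZ, Remark 3.3] for a correction. Bárcenas and Zeidler [BZ] reached homological degree 2. Piazza, Schick and Zenobi [PSZ] gave a short proof that certain psc bordism groups are infinite. The only proof of the full theorem that I know is the one in [XYZ].

That proof multiplies a framed manifold by a manifold with a cyclic group action, and induces the product up to $\Gamma$. It obtains the antisymmetric classes by multiplying with a surface, and raises dimensions with K3 surfaces. I keep this outline. Most of the work in [XYZ] goes into finding enough cyclic actions (Theorem 3.2 and Lemmas 3.4 and 3.5 there).

### What is new

The new contribution is the proof of that step, given in Lemmas 1 and 2 below.

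| Task | In [XYZ] | Here |
|---|---|---|
| Actions on 4-manifolds | A torus for order 2; otherwise null-bordisms of multiples of lens spaces, which exist because $\Omega_3^{\rm spin}(B\mathbb Z/m)$ is torsion | The square of one explicit curve |
| Actions on surfaces | Reduction to order 4 and odd order, with a separate construction for each | The same curve |
| Computing indices | The Atiyah–Bott fixed point formula | Line bundles on $\mathbb{CP}^1$ |
| Showing that the indices span | Induction on the order, a matrix of squared cosecants, an exact cosecant sum, and Gershgorin's theorem | The identity (4) |

No result of [XYZ] is used. Both tools are classical. Decomposing the cohomology of a branched cover under its deck group goes back to Chevalley and Weil [CW]. For Möbius inversion of series of Hurwitz type see, for example, [NRV].

## 2. Standard facts

We use three pieces of background.

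**(A) Equivariant indices** [LM, Hi]. Let $G$ be a finite abelian group and $N$ a closed even-dimensional spin $G$-manifold. Write $\chi_N\colon G\to\mathbb C$ for the character of the index of its complex Dirac operator.

- We have $\chi_{N\times N'}=\chi_N\chi_{N'}$.
- If only a subgroup $G'$ acts on $N$, then $\chi_{G\times_{G'}N}$ is $[G:G']\chi_N$, extended by zero.
- The K3 surface $K$ is spin and has index 2.
- A spin structure on a compact Riemann surface is a holomorphic square root $S$ of the canonical bundle. Its Dirac index is $H^0(S)-H^1(S)$.

**(B) Framed bordism** (Pontryagin–Thom and Serre [Se]). For any space $B$, the space $H_j(B;\mathbb C)$ is spanned by the classes $u_*[M]$, where $M^j$ is a closed stably framed manifold and $u\colon M\to B$ is a map. Such an $M$ is spin and has total $\hat A$-class 1. Hence the Chern character of its Dirac class is its fundamental class $[M]$.

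**(C) The Chern character in the statement** ([Ma, Theorems 1.3 and 1.4]; see also [BZ, §§2–3]). Let $\gamma\in\Gamma$ have finite order and centralizer $Z$. Put $G=\langle\gamma\rangle$, and let $\psi\colon Z\times G\to\Gamma$ be multiplication. A function $f\colon G\to\mathbb C$ is a $Z$-invariant element of $F\Gamma$. It therefore induces a map
$$H_*(Z;\mathbb C)\to H_*(\Gamma;F\Gamma),\qquad z\mapsto z\otimes f.$$
For $\xi\in K_*(BZ)=K_*^Z(EZ)$ and a virtual representation $\rho\in K_0^G(\mathrm{pt})$ with character $\chi$, Matthey's construction gives
$$\operatorname{ch}_\Gamma\psi_*(\xi\times\rho)=|G|^{-1}\operatorname{ch}(\xi)\otimes\chi.$$
Other conventions change the factor $|G|^{-1}$ or replace $\chi(g)$ by $\chi(g^{-1})$. Neither change affects the proof.

We use (C) in geometric form. Let $u\colon M\to BZ$ be as in (B), with associated $Z$-cover $\widetilde M$, and let $N$ be as in (A). Put
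$$W(M,N)=\Gamma\times_{Z\times G}(\widetilde M\times N),$$
where $Z\times G$ acts on $\Gamma$ through $\psi$. The action of $Z\times G$ on $\Gamma\times\widetilde M\times N$ is free and proper, so $W(M,N)$ is a spin manifold. The group $\Gamma$ acts on it properly and cocompactly. Dirac classes are compatible with products and induction, so (B) and (C) give
$$\operatorname{ph}_\Gamma[W(M,N)]=|G|^{-1}\,u_*[M]\otimes\chi_N.\tag{1}$$

## 3. The curve

Let $C_{2m}\subset\mathbb C^\times$ be the group of $2m$-th roots of unity.

**Lemma 1.** *For every $m\ge2$ there is a closed spin $C_{2m}$-surface $\Sigma_m$ with the following properties. The element $-1$ acts trivially on $\Sigma_m$ and by $-1$ on spinors. Every $w\ne\pm1$ has finitely many fixed points, and*
$$\chi_{\Sigma_m}(w)=\frac{2m}{w^{-1}-w}.\tag{2}$$

*Proof.* Glue the smooth affine curves $y^m=x^{2m}+1$ and $y_1^m=x_1^{2m}+1$ by $x_1=1/x$ and $y_1=y/x^2$. The result is a compact Riemann surface $\Sigma_m$, and $x\colon\Sigma_m\to\mathbb{CP}^1$ is an $m$-fold branched cover.

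On the two charts, the canonical bundle is trivialized by
$$\kappa=\frac{dx}{y^{m-1}}=\frac{dy}{2x^{2m-1}}\qquad\text{and}\qquad\kappa_1=\frac{dx_1}{y_1^{m-1}}=-x^{2m-4}\kappa.$$
So it has a square root $S$ with frames $s$ and $s_1=ix^{m-2}s$, where $s^2=\kappa$ and $s_1^2=\kappa_1$.

Let $w\in C_{2m}$ act on functions and sections by
$$x\mapsto x,\qquad y\mapsto w^2y,\qquad s\mapsto ws,$$
and by the same formulas on the second chart. This respects $s^2=\kappa$, because $\kappa\mapsto w^{-2(m-1)}\kappa=w^2\kappa$. It is therefore a spin action, and $-1$ acts as claimed. An element $w\neq\pm1$ fixes only the $2m$ points where $y=0$.

Over an open subset of the $x$-plane, every holomorphic section of $S$ is uniquely of the form $\sum_{j=0}^{m-1}f_j(x)\,y^js$ with $f_j$ holomorphic. The same holds on the second chart, and $y_1^js_1=ix^{m-2-2j}\,y^js$. Hence
$$x_*S=\bigoplus_{j=0}^{m-1}\mathcal O(m-2-2j),$$
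and $w$ acts on the $j$-th summand by $w^{2j+1}$. Pushing forward along a finite map preserves cohomology, and $\mathcal O(d)$ has Euler characteristic $d+1$. Thus
$$\chi_{\Sigma_m}(w)=\sum_{j=0}^{m-1}(m-1-2j)\,w^{2j+1}.$$
For the $m$-th root of unity $t=w^2\ne1$ we have $\sum_{j=0}^{m-1}t^j=0$ and $\sum_{j=0}^{m-1}jt^j=m/(t-1)$. So $\chi_{\Sigma_m}(w)=-2mw/(w^2-1)$, which is (2). ∎

## 4. Möbius inversion

Let $G$ be a finite cyclic group. Call a closed spin $G$-manifold *admissible* if it has dimension 4 and the action is free outside a finite set. Let $V_G$ be the complex span of the functions $\chi_X$ with $X$ admissible.

**Lemma 2.** *For every $g\in G$ we have $\delta_g+\delta_{g^{-1}}\in V_G$.*

*Proof.* For $g\in G$, define a function on $G$ by the absolutely convergent series
$$\theta_g=\sum_{a\in\mathbb Z\setminus\{0\}}\frac{\delta_{g^a}}{a^2}.$$
We first show that $\theta_g\in V_G$. The free $G$-manifold $G\times K$ shows that $\delta_1\in V_G$. This settles the case $g=1$, and lets us ignore values at the identity.

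Let $g$ have order $m\ge2$. Let it act on $X=\Sigma_m\times\Sigma_m$ as $e^{\pi i/m}$ on both factors. By Lemma 1, $g^m$ acts trivially on $X$ and by $(-1)(-1)=1$ on spinors. So $X$ is a spin $\langle g\rangle$-manifold, and by Lemma 1 it is admissible.

For $0<b<m$, formula (2) and Euler's expansion $\pi^2/\sin^2(\pi v)=\sum_{c\in\mathbb Z}(v+c)^{-2}$ give
$$\chi_X(g^b)=-\frac{m^2}{\sin^2(\pi b/m)}=-\frac{m^4}{\pi^2}\sum_{a\equiv b\ (\mathrm{mod}\ m)}\frac1{a^2}=-\frac{m^4}{\pi^2}\,\theta_g(g^b).\tag{3}$$
Both $\theta_g$ and the index character of the admissible $G$-manifold $G\times_{\langle g\rangle}X$ vanish outside $\langle g\rangle$. So, away from the identity, that character is a nonzero multiple of $\theta_g$. Hence $\theta_g\in V_G$.

Now let $\mu$ be the Möbius function. The sum $\sum_{d\mid c}\mu(d)$ over the positive divisors of $c\neq0$ is 1 if $c=\pm1$ and 0 otherwise. By absolute convergence,
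$$\sum_{d\ge1}\frac{\mu(d)}{d^2}\,\theta_{g^d}=\sum_{c\ne0}\frac{\delta_{g^c}}{c^2}\sum_{d\mid c}\mu(d)=\delta_g+\delta_{g^{-1}}.\tag{4}$$
The left side lies in $V_G$, which is finite-dimensional and hence closed. ∎

## 5. Proof of the theorem

Fix $l<k$ and $q\in\{0,1\}$, and put $j=4l+p-2q$. We must show that the image of $\operatorname{ph}_\Gamma\circ(\beta\otimes\mathbb C)$ contains $H_j(\Gamma;F^q\Gamma)$. We may assume $j\ge0$.

**Step 1: generators.** The module $F\Gamma$ is a direct sum of permutation modules $\mathbb C[\Gamma/Z]$, one for each conjugacy class of finite order elements $\gamma$, where $Z$ is the centralizer of $\gamma$. By Shapiro's lemma and (B), the space $H_j(\Gamma;F\Gamma)$ is spanned by classes $u_*[M]\otimes\delta_\gamma$, with $M^j$ closed and stably framed and $u\colon M\to BZ$. Projecting to the summand $F^q\Gamma$, we see that $H_j(\Gamma;F^q\Gamma)$ is spanned by the classes
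$$u_*[M]\otimes\big(\delta_\gamma+(-1)^q\delta_{\gamma^{-1}}\big).\tag{5}$$
Fix one of them, and let $G=\langle\gamma\rangle$ have order $m$. If $q=1$ we may assume $m\ge3$, since otherwise (5) is zero.

**Step 2: cycles.** Put
$$Y=\begin{cases}K^{k-l-1}&\text{if }q=0,\\ K^{k-l-1}\times\Sigma_m&\text{if }q=1,\end{cases}$$
where $K^0$ is a point. Let $\gamma$ act trivially on $K$ and as $e^{2\pi i/m}\in C_{2m}$ on $\Sigma_m$. Then $Y$ is a spin $G$-manifold. By (A) and (2),
$$\chi_Y(\gamma^{-1})=(-1)^q\chi_Y(\gamma)\ne0.\tag{6}$$

Let $X$ be any admissible $G$-manifold. Then $W=W(M,Y\times X)$ has dimension
$$j+4(k-l-1)+2q+4=n.$$
We make $W$ into a cycle. Let $D\subset X$ be an invariant union of small disjoint closed discs centred at the non-free points, with the stabilizers acting orthogonally. Put
$$W_+=\Gamma\times_{Z\times G}(\widetilde M\times Y\times D),\qquad W_-=W\setminus\operatorname{int}W_+.$$
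The group $Z\times G$ acts freely on $\widetilde M\times Y\times(X\setminus\operatorname{int}D)$, so $\Gamma$ acts freely on $W_-$.

Give each disc the usual $O(4)$-invariant torpedo metric $dr^2+\varphi(r)^2g_{S^3}$. Here $\varphi$ is smooth and concave, equals $\sin r$ near $0$, and is constant near the boundary. This metric is a product near the boundary. Its scalar curvature is
$$-6\varphi''/\varphi+6\big(1-(\varphi')^2\big)/\varphi^2>0.$$
Choose a $G$-invariant metric on the compact manifold $M\times Y$, and scale it up until the product metric on $M\times Y\times D$ has psc. This induces an invariant psc metric on $W_+$ that is a product near the boundary. So $W$ defines an element of $R\Omega_n^\Gamma$.

**Step 3: conclusion.** By (1), the map $\operatorname{ph}_\Gamma\circ\beta$ sends this element to $m^{-1}\,u_*[M]\otimes(\chi_Y\chi_X)$. Taking linear combinations over admissible $X$, we find that the image of $\operatorname{ph}_\Gamma\circ(\beta\otimes\mathbb C)$ contains $u_*[M]\otimes(\chi_Yf)$ for every $f\in V_G$.

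By Lemma 2 we may take $f=\delta_\gamma+\delta_{\gamma^{-1}}$. By (6), the pointwise product is then
$$\chi_Yf=\chi_Y(\gamma)\,\big(\delta_\gamma+(-1)^q\delta_{\gamma^{-1}}\big),\qquad\chi_Y(\gamma)\ne0.$$
So the image contains the class (5). ∎

**Remark.** The two examples that [XYZ] treats separately are both the case $m=2$ of our curve. The curve $\Sigma_2$ is a torus, and (2) gives $\chi_{\Sigma_2}(i)=2i$. Its square is the 4-torus with the inversion, and (3) gives the value $-4$. Both values agree with those obtained in [XYZ] from the fixed point formula.
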